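\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}

\title{The $Z_c$ structures as virtual states: exact results in coupled channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $Z_c(3900)$ and $Z_c(4020)$ come out as virtual states in some coupled-channels calculations and as resonances in others, and each conclusion rests on one set of parameters. We settle the question analytically for a class of $S$-wave interactions: any number of channels, arbitrary energy-independent short-range couplings and absorption, and attractive meson-exchange tails of any strength. No resonance exists on the sheet above the highest threshold. A resonance at complex energy $E$ on the sheet between thresholds $\Delta_p$ and $\Delta_{p+1}$ requires $\re\sqrt{\Delta_{p+1}-E}-\re\sqrt{\Delta_p-E}\le\sqrt\varepsilon$, where $\varepsilon$ is the binding energy of the same interaction at equal thresholds. This bound is optimal. For a strictly non-binding, absorptive contact interaction there is exactly one virtual state per threshold, whatever the channel mixing. With heavy-quark spin symmetry, an unbound isovector $1^{++}$ partner excludes a $Z_c(3900)$ resonance above, and within 70~MeV of, the $D\bar D^*$ threshold. A resonance-free region is also derived for nonlocal interactions of finite range. The resonance pole of the latest joint fit to experimental and lattice data would require $\varepsilon\ge64$~MeV.
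\end{abstract}

\maketitle

\section{Introduction}

The charged structure $Z_c(3900)$ was found in 2013 by BESIII and Belle in the $\pi J/\psi$ spectrum~\cite{BES13,Belle13}. The $Z_c(4020)$ followed in $\pi h_c$~\cite{BES4020}, and its spin and parity have recently been measured to be $1^+$~\cite{BES26}. The two peaks lie at the $D\bar D^*$ and $D^*\bar D^*$ thresholds, where a resonance and a virtual state give similar line shapes.

Ortega, Segovia, Entem and Fern\'andez~\cite{Ortega} coupled the $\pi J/\psi$, $\rho\eta_c$, $D\bar D^*$ and $D^*\bar D^*$ channels in a constituent quark model. They obtained two virtual states, at 3871.74 and 4013.21~MeV, and stressed the role of quark rearrangement. Strong off-diagonal couplings also appear on the lattice~\cite{HAL} and in the recent model of Ref.~\cite{Abe}. Virtual states were likewise found by He and Chen~\cite{He} and by Nakamura \emph{et al.}~\cite{Nakamura}.

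Other analyses favor a resonance. Albaladejo \emph{et al.}~\cite{Alb} obtained a virtual state with a constant contact potential and a resonance with an energy-dependent one. Using the second form, Chen, Du and Guo~\cite{CDG} have fitted experimental spectra and lattice levels together. Their pole lies at $(3879.6\pm4.8)-i(32.2\pm4.7)$~MeV. Since the $D^*\bar D^*$ channel and the exchange of light mesons both generate energy dependence, it is natural to ask whether they could produce such a pole.

Exact results on this question cover special cases. In one channel, a constant contact interaction has no resonance, and in the effective-range approximation a resonance needs a negative effective range~\cite{HPR,Matuschek}. A single attractive exponential potential has only bound and virtual states (see, e.g., Ref.~\cite{Hatano}). Near-threshold structures of two-channel contact interactions were classified in Refs.~\cite{DGZ,ZhangGuo}. The closest multichannel work is that of Pupasov, Samsonov and Sparenberg~\cite{PSS}, who counted the real and complex zeros, over all sheets, of a determinant of zero-range form.

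In this work we determine the nature of the poles for all values of the parameters in a class of interactions. The class idealizes the two ingredients of Ref.~\cite{Ortega}: channel mixing at short distances and meson exchange at long distances. We obtain an optimal condition for a resonance, a count of the virtual states, a criterion based on an observable spin partner, and an extension to nonlocal interactions. Tensor forces and off-diagonal long-range forces are not included, so the Hamiltonian of Ref.~\cite{Ortega} is not itself a member of the class.

Section~\ref{sec:theory} defines the interactions and establishes the property of the tails on which the proofs rest. Section~\ref{sec:results} contains the theorems and their application to the $Z_c$ poles. Section~\ref{sec:summary} is a summary.

\section{Theoretical Formalism}
\label{sec:theory}

\subsection{Meson-meson interaction}

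Consider $N$ nonrelativistic $S$-wave channels of stable mesons, with thresholds $\Delta_1<\dots<\Delta_N$ and reduced masses $\mu_j$. Outside a radius $R\ge0$ the radial functions obey
\begin{equation}
u_j''+W_j(r)u_j=\kappa_j^2u_j,\qquad \kappa_j^2=2\mu_j(\Delta_j-E).
\label{eq:radial}
\end{equation}
The channel momentum is $i\kappa_j$ and the potential is $-W_j/2\mu_j$. Each tail is an attractive superposition of exponentials,
\begin{equation}
W_j(r)=4\int_{[a_0,\infty)}e^{-2ar}\rho_j(da),\qquad \rho_j\ge0,
\label{eq:tail}
\end{equation}
where $a_0>0$ and the integral converges for some $r<R$. The case $W_j=0$ is allowed. Because $e^{-mr}/r=\int_m^\infty e^{-tr}dt$, any sum of attractive Yukawa potentials has this form when $R>0$. The regulated potential $(e^{-mr}-e^{-m'r})/r$ with $m'>m$ has it also when $R=0$.

The short-range dynamics enters through a boundary condition~\cite{FL},
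\begin{equation}
\frac{u_j'(R)}{2\mu_j}=\sum_l(B-i\Gamma)_{jl}\,u_l(R).
\label{eq:bc}
\end{equation}
Here $B$ is any constant Hermitian matrix, whose off-diagonal elements describe rearrangement. The constant matrix $\Gamma\ge0$ describes absorption into channels that are not kept explicitly. For $R=0$ and $W_j=0$, Eq.~\eqref{eq:bc} is the renormalized contact interaction.

Only one number will be needed to characterize the strength of the interaction. Set $\Gamma=0$ and make all thresholds equal. Let $\varepsilon$ be the binding energy of the ground state of this problem, with $\varepsilon=0$ if nothing is bound. Then every trial function satisfies
\begin{multline}
u(R)^\dagger Bu(R)+\sum_j\int_R^\infty\frac{|u_j'|^2-W_j|u_j|^2}{2\mu_j}\,dr\\
\ge-\varepsilon\sum_j\int_R^\infty|u_j|^2dr .
\label{eq:eps}
\end{multline}

\subsection{Poles and Riemann sheets}

Let $f_j(r,\kappa)\sim e^{-\kappa r}$ be the Jost solution of Eq.~\eqref{eq:radial}, and let $L_j(\kappa)=f_j'(R,\kappa)/f_j(R,\kappa)$. Define
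\begin{equation}
X=B-i\Gamma-\diag\left[\frac{L_j(\kappa_j)}{2\mu_j}\right].
\end{equation}
With $F=\diag f_j(R,\kappa_j)$, the $S$-matrix equals $F(\kappa)^{-1}X(\kappa)^{-1}X(-\kappa)F(-\kappa)$ up to flux factors. Lemma~\ref{lem} below shows that $F$ is analytic and invertible when $E$ is not real. The Wronskian of $f_j(r,\pm\kappa_j)$ is nonzero, so $X(-\kappa)-X(\kappa)$ is invertible as well. The complex poles are therefore exactly the energies at which
\begin{equation}
Xc=0\quad\text{for some }c\ne0 .
\label{eq:pole}
\end{equation}

Channel $j$ is on its first sheet (F) if $\re\kappa_j>0$ and on its second sheet (S) if $\re\kappa_j<0$. Two families of half-planes matter:
\begin{itemize}
\item $\mathcal R_p$, where $\im E<0$ and exactly the channels $j\le p$ are on the second sheet. It is reached from the physical region between $\Delta_p$ and $\Delta_{p+1}$. We call any pole on it a \emph{resonance}.
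\item $\mathcal V_p$, where $\im E>0$ and only channel $p$ is on the second sheet. We call a pole on it, or on its edge $\kappa_p<0$, a \emph{virtual state}. When close to $\Delta_p$, such a pole gives an enhanced cusp~\cite{Yamada,DGZ}.
\end{itemize}
Around the physical threshold $\Delta_p$, the four quadrants of $\kappa_p$ belong to the physical sheet, $\mathcal R_{p-1}$, $\mathcal R_p$ and $\mathcal V_p$. Here $\mathcal R_0$ is the lower half of the physical sheet.

\subsection{The meson-exchange tail on the second sheet}

On the first sheet, conservation of probability fixes the sign of $\im L$ for any real potential. For the tails \eqref{eq:tail} the same sign rule holds on the second sheet. We drop the channel index.

\begin{lemma}\label{lem}
For nonreal $\kappa$, $f(R,\kappa)$ is analytic and nonzero, and
\begin{equation}
L(\kappa)=-\kappa+\int\frac{\sigma(d\zeta)}{\kappa-\zeta}
\label{eq:rep}
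\end{equation}
with a finite measure $\sigma\ge0$ on the real line. In particular,
\begin{equation}
-\im L(\kappa)=\alpha\im\kappa,\qquad
\alpha=1+\int\frac{\sigma(d\zeta)}{|\kappa-\zeta|^2}\ge1 .
\label{eq:sign}
\end{equation}
If $\kappa_0\ge0$ and $f(R,\cdot)$ has no zero in $[\kappa_0,\infty)$, then
\begin{equation}
L(\kappa_0)-L(\kappa)=\alpha\,(\kappa-\kappa_0)+\beta,\qquad\beta\ge0 .
\label{eq:cone}
\end{equation}
\end{lemma}

The series and the left-hand-cut equation used in the proof go back to Martin~\cite{Martin}. With a positive weight, that equation is the one for reflectionless potentials~\cite{KM}, for which representations like Eq.~\eqref{eq:rep} are due to Marchenko~\cite{Marchenko}. We give a direct derivation for the tails \eqref{eq:tail}.

\medskip
\pf Shift the origin of $r$ so that $\rho$ has finite mass $|\rho|$ and $R>0$. Write $f=e^{-\kappa r}\chi$, so that $\chi''-2\kappa\chi'+W\chi=0$. With $A_i=a_1+\dots+a_i$, the solution is
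\begin{equation}
\chi(r,\kappa)=1+\sum_{n\ge1}(-1)^n\!\int e^{-2A_nr}\prod_{i=1}^n\frac{\rho(da_i)}{A_i(A_i+\kappa)} .
\label{eq:series}
\end{equation}
Since $A_i\ge ia_0$, the series and its $r$-derivatives converge locally uniformly for $r>0$ and $\kappa\notin(-\infty,-a_0]$.

The $A_i$ are distinct, so we can expand in partial fractions:
\begin{equation*}
\prod_{i=1}^n\frac1{A_i+\kappa}=\sum_{l=1}^n\frac{(-1)^{l-1}}{A_l+\kappa}\prod_{i\ne l}\frac1{|A_i-A_l|}.
\end{equation*}
For $i>l$ put $A'_{i-l}=A_i-A_l$. Then $A_i(A_i-A_l)=A'_{i-l}(A'_{i-l}+A_l)$, and the sum over $n\ge l$ reproduces Eq.~\eqref{eq:series} at $\kappa=A_l$. Hence
\begin{equation}
\chi(r,\kappa)=1-\int\frac{e^{-2ar}\chi(r,a)}{a+\kappa}\,\nu(da),
\label{eq:lhc}
\end{equation}
where $\nu$ is defined by
\begin{equation*}
\int\phi\,d\nu=\sum_{l\ge1}\int\frac{\phi(A_l)\,\rho(da_1)\cdots\rho(da_l)}{A_l\prod_{i<l}A_i(A_l-A_i)} .
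\end{equation*}
Every order contributes with the same sign, so $\nu\ge0$. Its mass is at most $\sum_l|\rho|^la_0^{1-2l}/[l!(l-1)!]$, which is finite for any strength. The series for $\chi(r,a)$ converges absolutely and uniformly for $a\ge0$, so the rearrangement is justified.

We now work in $L^2(\nu)$, with the bilinear product $(\cdot,\cdot)$ and the Hermitian product $\langle\cdot,\cdot\rangle$. Let $e(a)=e^{-ar}$ and $\psi(a)=f(r,a)$. Let $K$ be the operator with kernel
\begin{equation*}
\frac{e(a)e(a')}{a+a'}=\int_r^\infty e^{-at}e^{-a't}dt .
\end{equation*}
It is bounded and nonnegative, and
\begin{equation}
aK+Ka=e\,(e,\cdot)=-\partial_rK .
\label{eq:lyap}
\end{equation}
Put $g=e/(a+\kappa)$, $h=(1+K)^{-1}g$ and $C=(1+K)^{-1}(1-K)$. The functions $\psi$, $g$ and $h$ are $O(e^{-ar})$, so they may be multiplied by $a$. Equation~\eqref{eq:lhc} reads
\begin{equation*}
(1+K)\psi=e,\qquad\chi=1-(g,\psi)=1-(e,h).
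\end{equation*}

Differentiating the first relation and using Eq.~\eqref{eq:lyap} gives $\psi'=-Ca\psi$. Since $g'=-ag$,
\begin{equation*}
\chi'=(g,(1+C)a\psi)=2(h,a\psi).
\end{equation*}
Using Eq.~\eqref{eq:lyap} in $(a+\kappa)(1+K)h=e$ gives
\begin{equation*}
Cah+\kappa h=\chi\psi .
\end{equation*}
Take the Hermitian product of $ah$ with this equation. As $C$ is Hermitian and $\psi$ is real, the imaginary part is
\begin{equation}
\im(\chi\,\overline{\chi'})=2\langle h,ah\rangle\im\kappa .
\end{equation}
If $W\ne0$ then $h\ne0$, so $\chi\ne0$ for nonreal $\kappa$. Moreover, $-\chi'/\chi$ maps the upper half-plane into itself. By Eq.~\eqref{eq:series} it is $O(1/|\kappa|)$ as $\kappa\to i\infty$. The Herglotz representation of such a function is Eq.~\eqref{eq:rep}. If $W=0$ then $\sigma=0$.

The measure $\sigma$ vanishes on any real interval where $L$ is analytic and real. Under the last hypothesis of the lemma its support therefore lies to the left of $\kappa_0$. Equation~\eqref{eq:cone} then follows from
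\begin{equation*}
\frac1{\kappa_0-\zeta}-\frac1{\kappa-\zeta}
=\frac{\kappa-\kappa_0}{|\kappa-\zeta|^2}+\frac{|\kappa-\kappa_0|^2}{(\kappa_0-\zeta)|\kappa-\zeta|^2}.
\end{equation*}
\epf

\section{Results}
\label{sec:results}

We begin with the condition for a resonance. For $\im E<0$ define, with the principal square root,
\begin{equation}
x_j=\re\sqrt{\Delta_j-E},\qquad\eta=-\tfrac12\im E .
\end{equation}
The $x_j$ are positive and increase with $j$. On $\mathcal R_p$,
\begin{equation}
s_j\equiv\frac{\kappa_j}{\sqrt{2\mu_j}}=t_j+\frac{i\eta}{t_j},\qquad
t_j=\begin{cases}-x_j,&j\le p,\\ x_j,&j>p.\end{cases}
\label{eq:s}
\end{equation}
We also use the real-linear function $\Lambda(z)=\re z-\tau\im z$, with a parameter $\tau\ge0$. It is nonnegative at $z=1$ and at $z=-i$.

\begin{theorem}\label{th:main}
For any tails, any $B$ and any $\Gamma\ge0$:

(a) There is no pole on $\mathcal R_N$.

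(b) A pole at $E\in\mathcal R_p$ with $1\le p<N$ requires
\begin{equation}
d\equiv\re\sqrt{\Delta_{p+1}-E}-\re\sqrt{\Delta_p-E}\le\sqrt\varepsilon .
\label{eq:main}
\end{equation}

(c) The bound is optimal. For each such $E$ and each $\varepsilon>d^2$, some real symmetric $B$, with $W_j=0$ and $\Gamma=0$, has this $\varepsilon$ and a pole at $E$.
\end{theorem}

\pf (a) On $\mathcal R_N$ every $\im\kappa_j$ is negative. Equation~\eqref{eq:sign} gives $\im c^\dagger Xc<0$ for all $c\ne0$.

(b) Suppose $d^2>\varepsilon$. Choose $\varepsilon<\varepsilon'<d^2$ and set $\kappa_{0j}=\sqrt{2\mu_j\varepsilon'}$. The function $f_j(R,\kappa)$ has no zero at $\kappa\ge\kappa_{0j}$, since $f_j(r,\kappa)$ would then violate Eq.~\eqref{eq:eps}. Insert $u_j=c_jf_j(r,\kappa_{0j})/f_j(R,\kappa_{0j})$ in Eq.~\eqref{eq:eps} and integrate by parts. This gives
\begin{equation*}
Q\equiv c^\dagger Bc-\sum_j\frac{|c_j|^2}{2\mu_j}L_j(\kappa_{0j})\ge0 .
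\end{equation*}
By Eq.~\eqref{eq:cone},
\begin{equation}
c^\dagger Xc=Q-ic^\dagger\Gamma c+\sum_j\frac{|c_j|^2}{2\mu_j}\big[\alpha_j(\kappa_j-\kappa_{0j})+\beta_j\big].
\label{eq:sum}
\end{equation}
Now take $\tau=x_px_{p+1}/\eta$. From Eq.~\eqref{eq:s},
\begin{equation*}
\Lambda(s_j)=d+\frac{(t_j-x_{p+1})(t_j+x_p)}{t_j}\ge d,
\end{equation*}
because either $-x_p\le t_j<0$ or $t_j\ge x_{p+1}$. Thus $\Lambda(\kappa_j-\kappa_{0j})>0$ for every $j$. It follows that $\Lambda(c^\dagger Xc)>0$ for all $c\ne0$, which excludes Eq.~\eqref{eq:pole}.

(c) Take
\begin{equation*}
B_{jl}=\frac{\xi_j\xi_l-\sqrt\varepsilon\,\delta_{jl}}{(4\mu_j\mu_l)^{1/4}},\quad
\xi_j^2=\frac{x_j|s_j-\sqrt\varepsilon|^2}{(x_p+x_{p+1})(\sqrt\varepsilon-d)}
\end{equation*}
for $j=p,p+1$, and $\xi_j=0$ otherwise. The lowest eigenvalue of $\xi\xi^T-\sqrt\varepsilon$ is $-\sqrt\varepsilon$, so the binding energy at equal thresholds is $\varepsilon$. The condition $\det X=0$ becomes $1+\sum_j\xi_j^2/(s_j-\sqrt\varepsilon)=0$. It holds because $x_ps_p+x_{p+1}s_{p+1}=(x_p+x_{p+1})d$.
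\epf

Since $d>0$, an interaction with $\varepsilon=0$ has no resonance of any mass or width. It has no complex pole on the physical sheet either, as Eq.~\eqref{eq:sum} shows with $\tau=0$ and small $\varepsilon'$. Of the four quadrants around a physical threshold only $\mathcal V_p$ remains. \emph{If the interaction does not bind at equal thresholds, every complex pole adjacent to a physical threshold is a virtual state.}

Without tails, $\varepsilon=0$ is equivalent to $B\ge0$, and the virtual states can be counted.

\begin{theorem}\label{th:count}
Let $W_j=0$ and $B>0$. If $\Gamma>0$, each $\mathcal V_p$ contains exactly one pole, and it is simple. If only $\Gamma\ge0$, each $\mathcal V_p$ contains at most one pole. When it contains none, $\det X$ vanishes on its edge at a real energy below $\Delta_p$.
\end{theorem}

\pf Here $X=B-i\Gamma+\diag(\kappa_j/2\mu_j)$. Let $\Gamma>0$ and consider the real boundary of $\mathcal V_p$. For $E\le\Delta_p$ all $\im\kappa_j\le0$, so $\im c^\dagger Xc<0$. For $E\ge\Delta_p$ all $\re\kappa_j\ge0$, so $\re c^\dagger Xc>0$. At large $|E|$ the diagonal term makes $X$ invertible.

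Deform $B$ and $\Gamma$ linearly into positive multiples $b$ and $\gamma$ of the identity. No zero of $\det X$ can cross the boundary or escape to infinity, so the number of zeros is unchanged. At the end, only the entry $b-i\gamma+\kappa_p/2\mu_p$ can vanish, and it does so exactly once on $\mathcal V_p$.

For $\Gamma\ge0$, add a small multiple of the identity to $\Gamma$ and let it tend to zero. Hurwitz's theorem leaves at most one interior zero. The zeros remain bounded and so have a limit point, which cannot lie on $E\ge\Delta_p$ because $B>0$.
\epf

For the $D\bar D^*$ and $D^*\bar D^*$ channels this gives two virtual states and no resonance, the pattern of Ref.~\cite{Ortega}, for all $B>0$. The theorems also identify the sheet. In Ref.~\cite{Ortega} the four-channel poles are quoted with vanishing imaginary parts on (S,S,S,F) and (S,S,S,S). Those points lie on the common edge of $\mathcal R_p$ and $\mathcal V_p$, with $p=3,4$. On that edge, $\im c^\dagger Xc=0$ and Eq.~\eqref{eq:sign} force $c_j=0$ in every open channel. In the present class with $\varepsilon=0$, a pole near these points that couples to $\pi J/\psi$ must therefore have $\im E>0$ and lie on (F,F,S,F) or (F,F,F,S), respectively.

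The energy $\varepsilon$ is not directly observable. Heavy-quark spin symmetry allows us to replace it by a property of a physical channel. Keep $D\bar D^*$ and $D^*\bar D^*$ as channels 1 and 2, with a common mass $\mu$ and a common tail, and include the hidden-charm channels in $\Gamma$. The short-range interaction is diagonal in the total spin $l$ of the light quarks~\cite{Voloshin}:
\begin{equation}
B-i\Gamma=\frac1{2\mu}\sum_{l=0,1}(b_l-i\gamma_l)\,v_lv_l^T,
\label{eq:hqss}
\end{equation}
with $v_0=(1,-1)/\sqrt2$, $v_1=(1,1)/\sqrt2$ and $\gamma_l\ge0$. The isovector $1^{++}$ $D\bar D^*$ system, called $W_{c1}$, has $l=1$ only. By its binding energy we mean that of the one-channel problem with the same tail and $u'(R)=b_1u(R)$.

\begin{theorem}\label{th:spin}
Assume Eq.~\eqref{eq:hqss}, and let $E\in\mathcal R_1$ satisfy $\re E\ge\Delta_1$ and $|E-\Delta_1|\le(\Delta_2-\Delta_1)/2$.

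(a) If the $W_{c1}$ is unbound, $E$ is not a pole, whatever $b_0$, $\gamma_0$, $\gamma_1$ and the tail.

(b) If $W=0$ and $E$ is a pole, the $W_{c1}$ is bound by more than
\begin{equation}
\frac{d^2}{16}\,(3-t^2)^2,\qquad t=\frac{\eta}{x_1x_2}\le1 .
\label{eq:Wc1}
\end{equation}
\end{theorem}

\pf Write $E-\Delta_1=\varrho e^{-i\theta}$ with $0<\theta\le\pi/2$. Then
\begin{equation*}
x_2^2\ge\Delta_2-\Delta_1-\varrho\cos\theta\ge2\varrho(1-\cos\theta)=4x_1^2 ,
\end{equation*}
so $-\im\kappa_1\ge2\im\kappa_2>0$. Also $|\kappa_1|\le|\kappa_2|$ and $\re\kappa_1<0<\re\kappa_2$. Hence $|\kappa_1-\zeta|\le|\kappa_2-\zeta|$ for all $\zeta\le0$.

(a) Let $Y(\kappa)=b_1-L(\kappa)$. Since the $W_{c1}$ is unbound, neither $f(R,\kappa)$ nor $Y(\kappa)$ vanishes for $\kappa>0$. Thus $\sigma$ is supported in $\zeta\le0$. By Lemma~\ref{lem}, $-1/Y$ maps the upper half-plane into itself and is $O(1/|\kappa|)$ as $\kappa\to i\infty$. Therefore $1/Y=\int\tilde\sigma(d\zeta)/(\kappa-\zeta)$, with $\tilde\sigma\ge0$ also supported in $\zeta\le0$.

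Set $Y_j=Y(\kappa_j)$, $n_1=-\im Y_1$ and $n_2=\im Y_2$. The imaginary parts of the two representations give
\begin{equation}
n_1\ge2n_2>0,\qquad\frac{n_1}{|Y_1|^2}\ge\frac{2n_2}{|Y_2|^2}.
\label{eq:two}
\end{equation}
Suppose $Xc=0$. Its $v_1$ component fixes $c=(Y_2-i\gamma_1,\,-Y_1+i\gamma_1)$ up to normalization. Dropping the nonnegative $\gamma_0$ term, we find
\begin{align*}
-2\mu\im c^\dagger Xc\ge{}&n_1|Y_2|^2-n_2|Y_1|^2-4n_1n_2\gamma_1\\
&+(n_1-n_2)\gamma_1^2+\tfrac12\gamma_1|Y_2-Y_1|^2 .
\end{align*}
By Eq.~\eqref{eq:two}, the first two terms add up to at least $n_2n_1^2$, and $n_1-n_2\ge n_2$. Moreover, $|Y_2-Y_1|\ge n_1+n_2$. The right side is thus at least
\begin{equation*}
n_2(n_1-\gamma_1)^2+\tfrac12\gamma_1(n_1-n_2)^2>0,
\end{equation*}
which is a contradiction.

(b) We have $t\le1$ because $(x_1^2+x_2^2)(1-t^2)=\Delta_1+\Delta_2-2\re E\ge0$. Put
\begin{equation*}
w_l=\frac{b_l-i\gamma_l}{\sqrt{2\mu}}+\frac{s_1+s_2}2
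=\frac{b_l-i\gamma_l}{\sqrt{2\mu}}+\frac d2(1-it),
\end{equation*}
so that $\im w_l\le-td/2<0$. In the basis $v_l$ the pole condition is
\begin{equation*}
w_0w_1=\tfrac14(s_2-s_1)^2=\tfrac14(x_1+x_2)^2(1+it)^2 .
\end{equation*}
Then $\im w_0<0$ implies $2t\re w_1<(1-t^2)\im w_1$. Hence $\re w_1<-d(1-t^2)/4$, that is, $b_1/\sqrt{2\mu}<-d(3-t^2)/4$. The binding energy is $b_1^2/2\mu$.
\epf

Rearrangement kernels in quark models are nonlocal and have finite range, which introduces an energy dependence absent from Eq.~\eqref{eq:bc}. To include it, we return to $N$ channels and replace the boundary condition by
\begin{equation}
-\frac{u_j''}{2\mu_j}+[(V-i\Gamma)u]_j=(E-\Delta_j)u_j
\label{eq:core}
\end{equation}
for $0<r<R$, with $u(0)=0$. Now $V$ and $\Gamma\ge0$ are bounded Hermitian operators on this interval. They may be nonlocal and may mix the channels. A pole corresponds to a nonzero solution with $u_j\propto f_j(r,\kappa_j)$ for $r>R$.

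We limit only the depth of the attraction:
\begin{equation}
V\ge-\diag\frac{q_j^2}{2\mu_j},\qquad q_j\cot q_jR\ge L_j(0),
\label{eq:depth}
\end{equation}
where $0<q_jR\le\pi/2$ and $f_j(R,\kappa)\ne0$ for $\kappa\ge0$. This says that a square well of depth $q_j^2/2\mu_j$, joined to the tail, does not bind. For $D\bar D^*$ with $R=0.5$~fm and no tail, the allowed depth is about 200~MeV. Barriers and absorption are unrestricted.

\begin{theorem}\label{th:core}
Assume Eqs.~\eqref{eq:core} and \eqref{eq:depth}. For nonreal $E$ put $z_j=\kappa_jR$ and $y_j=\max\{0,-\Lambda(z_j^2)\}$. Then $E$ is not a pole if, for some $\tau\ge0$ and all $j$,
\begin{equation}
y_j<\frac{3\pi^2}4,\qquad\Lambda(z_j)>\frac{y_j/2}{1-4y_j/(3\pi^2)} .
\label{eq:crit}
\end{equation}
\end{theorem}

\pf Let $\Phi(w)=\sqrt w\cot\sqrt w$. For $w<\pi^2$ and $u(0)=0$,
\begin{equation*}
\int_0^R\Big(|u'|^2-\frac w{R^2}|u|^2\Big)dr\ge\frac{\Phi(w)}R|u(R)|^2,
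\end{equation*}
with equality only for $u\propto\sin(\sqrt w\,r/R)$. Multiply Eq.~\eqref{eq:core} by $\bar u_j$, integrate, sum over $j$ and apply $\Lambda$. Use the inequality above, Eq.~\eqref{eq:depth}, and Eq.~\eqref{eq:cone} with $\kappa_0=0$. With $w_j=q_j^2R^2$ the result is
\begin{equation*}
0\ge\sum_j\frac{|u_j(R)|^2}{2\mu_jR}\big[\Phi(w_j+y_j)-\Phi(w_j)+\Lambda(z_j)\big].
\end{equation*}
The partial-fraction series of the cotangent gives, for $w\le\pi^2/4$,
\begin{align*}
\Phi(w)-\Phi(w+y)&=\sum_{n\ge1}\frac{2n^2\pi^2y}{(n^2\pi^2-w)(n^2\pi^2-w-y)}\\
&\le\frac{y\,|\Phi'(\pi^2/4)|}{1-4y/(3\pi^2)} .
\end{align*}
Since $\Phi'(\pi^2/4)=-1/2$, every bracket is positive. Hence $u(R)=0$, and the equality case of the first inequality gives $u=0$.
\epf

We apply this criterion with $\tau=3$ to the four channels of Ref.~\cite{Ortega}. Their thresholds are 3234.19, 3755.79, 3875.85 and 4017.24~MeV, and their reduced masses are about 131, 615, 968 and 1004~MeV. Let $R\le0.5$~fm. Let $E\in\mathcal R_p$ with $p=3$ or $4$, $\re E\ge\Delta_p$ and $|E-\Delta_p|\le37$~MeV. For $j\le p$ and $\theta=-\arg(E-\Delta_j)$,
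\begin{align*}
\Lambda(z_j)&=|z_j|\left(3\cos\tfrac\theta2-\sin\tfrac\theta2\right),\\
y_j&=|z_j|^2(\cos\theta+3\sin\theta).
\end{align*}
There are three cases.
\begin{itemize}
\item For $j=p$ we have $|z_j|\le0.7$, $\Lambda(z_j)\ge\sqrt2|z_j|$ and $y_j\le\sqrt{10}|z_j|^2$.
\item For $j<p$ we have $\tan\theta<1/3$, so $\Lambda(z_j)\ge2\sqrt{y_j}$. Also $y_j\le2\mu_jR^2(\Delta_4-\Delta_j+37\sqrt{10}\ \text{MeV})<3.3$.
\item For $j>p$ we have $\Delta_j-\re E>3|\im E|$, so $y_j=0$ and $\Lambda(z_j)>0$.
\end{itemize}
Equation~\eqref{eq:crit} holds in each case. Such interactions therefore have no resonance above, and within 37~MeV of, either open-charm threshold.

\begin{table}[t]
\begin{tabular}{cccccc}
\hline\hline
Ref. & Pole & $x_{D\bar D^*}$ & $x_{D^*\bar D^*}$ & $\varepsilon$ & $W_{c1}$ binding\\
\hline
\cite{CDG} & $3879.6-32.2i$ & 3.79 & 11.81 & $\ge64$ & $>33$\\
\cite{Alb} & $3894-30i$ & 2.91 & 11.18 & $\ge68$ & $>33$\\
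\cite{Alb} & $3886-22i$ & 2.65 & 11.50 & $\ge78$ & $>40$\\
\hline\hline
\end{tabular}
\caption{\label{tab}Binding required by the central values of published $Z_c(3900)$ resonance poles. Energies are in MeV and the $x_j$ in MeV$^{1/2}$. The fifth column follows from Eq.~\eqref{eq:main}. The last follows from Eq.~\eqref{eq:Wc1}, which assumes spin symmetry and no tail.}
\end{table}

Table~\ref{tab} compares the theorems with published resonance poles. These poles were obtained with $\pi J/\psi$ and $D\bar D^*$ only, so they lie on $\mathcal R_N$. By Theorem~\ref{th:main}(a), the energy-dependent term in those fits cannot be replaced by any tail of the form \eqref{eq:tail}. Adding $D^*\bar D^*$ makes such a pole possible, but the position found in Ref.~\cite{CDG} then requires at least 64~MeV of binding at equal thresholds. All three poles also lie in the region excluded above for nonlocal interactions.

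They lie as well in the quarter disc of Theorem~\ref{th:spin}, whose radius is 70.7~MeV. With spin symmetry they would therefore require a bound $W_{c1}$. Analyses of $X(3872)$ data~\cite{Zhang,Ji} and a lattice calculation at a heavier pion mass~\cite{Sadl} indicate instead that the $W_{c1}$ is virtual. Sizable breaking of spin symmetry in the $Z_c$ system has been reported~\cite{Ye}. This would affect Theorem~\ref{th:spin}, but the other three theorems do not use the symmetry.

\section{Summary}
\label{sec:summary}

The assignment of the $Z_c(3900)$ and $Z_c(4020)$ as virtual states was obtained numerically in Ref.~\cite{Ortega} for one interaction. We have proved that it is the only possibility for a complex pole adjacent to either threshold whenever constant short-range couplings and attractive exchange tails do not bind at equal thresholds. When they do bind, Eq.~\eqref{eq:main} gives the optimal restriction on resonances. Strictly non-binding, absorptive contact interactions have exactly one virtual state per threshold. With spin symmetry, an unbound $W_{c1}$ is enough to exclude a $Z_c(3900)$ resonance just above threshold. A resonance-free region persists for nonlocal interactions of limited range and depth.

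We have not fitted line shapes, and the theorems do not show that the resonance of Ref.~\cite{CDG} is incorrect. They show what it would imply. If it is confirmed, it requires either the deep binding in Table~\ref{tab} or dynamics outside the classes treated here. Examples of the latter are an explicit compact state, a deeper or more extended core, and repulsive, tensor or off-diagonal long-range forces, including the three-body effects of pion exchange.

\begin{thebibliography}{99}
\bibitem{BES13} M.~Ablikim \emph{et al.} (BESIII), Phys. Rev. Lett. \textbf{110}, 252001 (2013).
\bibitem{Belle13} Z.~Q.~Liu \emph{et al.} (Belle), Phys. Rev. Lett. \textbf{110}, 252002 (2013).
\bibitem{BES4020} M.~Ablikim \emph{et al.} (BESIII), Phys. Rev. Lett. \textbf{111}, 242001 (2013).
\bibitem{BES26} M.~Ablikim \emph{et al.} (BESIII), arXiv:2603.05564.
\bibitem{Ortega} P.~G.~Ortega, J.~Segovia, D.~R.~Entem and F.~Fern\'andez, Eur. Phys. J. C \textbf{79}, 78 (2019), arXiv:1808.00914.
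\bibitem{HAL} Y.~Ikeda \emph{et al.} (HAL QCD), Phys. Rev. Lett. \textbf{117}, 242001 (2016).
\bibitem{Abe} Y.~Abe, Y.~Yamaguchi and A.~Hosaka, arXiv:2604.23078.
\bibitem{He} J.~He and D.-Y.~Chen, Eur. Phys. J. C \textbf{78}, 94 (2018).
\bibitem{Nakamura} S.~X.~Nakamura, X.~H.~Li, H.~P.~Peng, Z.~T.~Sun and X.~R.~Zhou, Phys. Rev. D \textbf{112}, 054027 (2025).
\bibitem{Alb} M.~Albaladejo, F.-K.~Guo, C.~Hidalgo-Duque and J.~Nieves, Phys. Lett. B \textbf{755}, 337 (2016).
\bibitem{CDG} Y.-H.~Chen, M.-L.~Du and F.-K.~Guo, arXiv:2604.25607.
\bibitem{HPR} C.~Hanhart, J.~R.~Pel\'aez and G.~R\'ios, Phys. Lett. B \textbf{739}, 375 (2014).
\bibitem{Matuschek} I.~Matuschek, V.~Baru, F.-K.~Guo and C.~Hanhart, Eur. Phys. J. A \textbf{57}, 101 (2021).
\bibitem{Hatano} N.~Hatano, arXiv:0909.2463.
\bibitem{DGZ} X.-K.~Dong, F.-K.~Guo and B.-S.~Zou, Phys. Rev. Lett. \textbf{126}, 152001 (2021).
\bibitem{ZhangGuo} Z.-H.~Zhang and F.-K.~Guo, arXiv:2407.10620.
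\bibitem{PSS} A.~M.~Pupasov, B.~F.~Samsonov and J.-M.~Sparenberg, arXiv:0902.1102 and arXiv:0709.0343.
\bibitem{FL} H.~Feshbach and E.~L.~Lomon, Ann. Phys. (N.Y.) \textbf{29}, 19 (1964).
\bibitem{Yamada} W.~A.~Yamada, O.~Morimatsu, T.~Sato and K.~Yazaki, Phys. Rev. D \textbf{105}, 014034 (2022).
\bibitem{Martin} A.~Martin, Nuovo Cimento \textbf{14}, 403 (1959); \textbf{19}, 1257 (1961).
\bibitem{KM} I.~Kay and H.~E.~Moses, J. Appl. Phys. \textbf{27}, 1503 (1956).
\bibitem{Marchenko} V.~A.~Marchenko, in \emph{What Is Integrability?}, edited by V.~E.~Zakharov (Springer, Berlin, 1991); I.~Hur, M.~McBride and C.~Remling, Trans. Amer. Math. Soc. \textbf{368}, 1251 (2016).
\bibitem{Voloshin} M.~B.~Voloshin, Phys. Rev. D \textbf{84}, 031502 (2011).
\bibitem{Zhang} Z.-H.~Zhang \emph{et al.}, arXiv:2404.11215.
\bibitem{Ji} T.~Ji \emph{et al.}, arXiv:2502.04458.
\bibitem{Sadl} M.~Sadl \emph{et al.}, arXiv:2406.09842.
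\bibitem{Ye} Q.~Ye, Y.~Zhang, P.-Y.~Niu and Q.~Wang, arXiv:2601.03697.
\end{thebibliography}

\end{document}
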